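\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\quotedname}{}
\newtheorem*{quotedinner}{\quotedname}
\newenvironment{quoted}[1]{\renewcommand{\quotedname}{Theorem \ref{#1}}\begin{quotedinner}}{\end{quotedinner}}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\U}{\mathcal U}
\newcommand{\Ut}{\widetilde{\mathcal U}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\m}{\mathfrak m}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Int}{\mathrm{Int}}
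\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\ind}{\mathrel{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}}
\newcommand{\inds}{\ind^{\mathrm s}}

\title{Residue field domination in henselian valued fields\\ of arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a henselian valued field of equicharacteristic $0$, we show that a type of field elements over an algebraically closed set of imaginaries is residually dominated if and only if its reduct to ACVF is stably dominated. Nothing is assumed about the Galois group or the value group. We extend this to positive residue characteristic, and we determine exactly which henselian fields with infinite residue field have their stably dominated types controlled by residues.
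\end{abstract}

\section{Introduction}

In an algebraically closed valued field, a type orthogonal to the value group is controlled by its stable part \cite{HHM}. This fact underlies the model theory of Berkovich spaces \cite{HL}. When the residue field is unstable, one can still ask whether such a type is controlled by the residue field. Ealy, Haskell and Ma\v{r}\'{\i}kov\'a \cite{EHM} studied the question for real closed valued fields. Ealy, Haskell and Simon \cite[Theorems 4.5 and 4.6]{EHS} then showed that, in a henselian field of equicharacteristic $0$ with bounded Galois group, stable domination in the algebraic closure yields residue field domination. Here we allow imaginary parameters, remove the restrictions on the Galois group and the characteristic, and find out where the conclusion stops being true.

Call a henselian valued field \emph{roughly Kaplansky} if its residue characteristic is $0$, or if its residue characteristic is $p>0$ and the following hold: it is defectless, its residue field $k$ has no finite extension of degree divisible by $p$, and every value between $0$ and $v(p)$ is divisible by $p$. (In characteristic $p$ we have $v(p)=\infty$.) Algebraically maximal Kaplansky fields of every characteristic are examples. Call a complete theory $T$ of henselian valued fields \emph{admissible} if it is roughly Kaplansky, or finitely ramified of mixed characteristic with $[k:k^p]$ finite. The remaining terms are defined below. The subscript $0$ refers to ACVF, and $A_0$ is the part of $A$ that ACVF can see.

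\begin{quoted}{main}
Let $T$ be admissible, let $A$ be an algebraically closed set of imaginaries, and let $a$ be a tuple of field elements. The following are equivalent.
\begin{enumerate}[(i)]
\item $\tp(a/A)$ is residually dominated.
\item $\tp(a/A)$ is orthogonal to the value group.
\item $\tp_0(a/A_0)$ is stably dominated.
\item The valuation of every polynomial attains a minimum on the realizations of $\tp(a/A)$.
\end{enumerate}
\end{quoted}

Over imaginary parameters, domination has to be by sorts internal to the residue field; see \cite[Example 1.8]{EHS}. Over a model, and over suitable subfields, the residue field itself suffices (Corollary~\ref{models} and Theorem~\ref{subfields}). The next result shows that the hypothesis on $T$ is forced, already by the generic type of the valuation ring $\cO$.

\begin{quoted}{converse}
Let $T$ be henselian with infinite residue field. Consider the following properties of a model $C$ and an element $a\in\cO$ with $\res(a)\notin k_C$.
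\begin{enumerate}[(R1)]
\item If $\res(a)$ is transcendental over $k(Cb)$, then $\tp(b/C\res(a))\vdash\tp(b/Ca)$.
\item $\tp(a/C)$ is residue field dominated.
\end{enumerate}
Then (R1) holds for all $C$ and $a$ if and only if $T$ is roughly Kaplansky. If $k$ and $\Gamma$ are orthogonal and $T$ is not finitely ramified, the same is true of (R2).
\end{quoted}

So, among henselian fields in which $k$ is infinite, of finite imperfection degree and orthogonal to $\Gamma$, the implication of \cite{EHS} holds over models exactly in the admissible ones. We also treat types of imaginary elements: those in the geometric sorts over any algebraically closed base (Theorem~\ref{geometric}), and arbitrary ones over a maximal model.

\begin{quoted}{imaginary}
Let $T$ be roughly Kaplansky, $M$ a maximal model and $a$ a tuple of imaginaries. Then $\tp(a/M)$ is residually dominated if and only if every $Ma$-definable subset of $\Gamma^n$, for every $n$, is $M$-definable.
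\end{quoted}

\medskip
In equicharacteristic $0$, Vicar\'ia \cite{V} and Mutlu and Wang \cite{MW} removed the hypothesis on the Galois group for types of field elements over subfields. The closest result to Theorem~\ref{main} is due to Cubides Kovacsics, Rideau-Kikuchi and Vicar\'ia \cite{CRV}. They prove its analogue over imaginary bases in equicharacteristic $0$, when the value group is either dense with their property (D) or discrete of bounded regular rank. They also treat fields with operators, which we do not. Their proof rests on elimination of imaginaries and on descent for stable domination. We replace both by an argument with determinants (Proposition~\ref{determinant}), which is why the value group plays no role. He and Hils \cite{HeH} have domination results for separably closed valued fields.

Several ideas are borrowed. The lattices attached to a type come from \cite{Hru,HL} and are also used in \cite{CRV}, as is Fact~\ref{stable}. A maximum modulus principle for stably dominated types in ACVF is in \cite[Chapter 14]{HHM}. The use of Artin--Schreier extensions in Section~\ref{failure} is modelled on \cite{KSW,Hem,Boi}, and the decomposition of the valuation there follows \cite{AJ}.

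Two cases are left undecided: types in arbitrary imaginary sorts over a base that is not a maximal model, and (R2) for finitely ramified fields with $[k:k^p]$ infinite.

\medskip
The rest of this section fixes notation and recalls the quantifier elimination and the independence relations that we use. Section~2 studies condition (iv). Section~3 proves the domination theorems for field elements, and Section~4 those for imaginaries. Section~5 proves the converse.

\subsection{Notation}

Throughout, $T$ is a complete theory of nontrivially valued fields with no extra structure, and $\U$ is a saturated monster model. We work in $\U^{\mathrm{eq}}$, so $\dcl$ and $\acl$ include imaginaries. Tuples and parameter sets are small, but may be infinite. A model is identified with its definable closure.

We write $K,\cO,\m,k,\Gamma$ for the field, valuation ring, maximal ideal, residue field and value group of $\U$, and $\rv:K^\times\to\RV=K^\times/(1+\m)$ for the quotient map. For a set $D$, put $k(D)=k\cap\dcl(D)$ and $\Gamma(D)=\Gamma\cap\dcl(D)$. Then $\Gamma(\acl D)=\Gamma(D)$, and $k(\acl D)$ is an algebraic field extension of $k(D)$.

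The residue field and value group of a subfield $L$ are $k_L$ and $\Gamma_L$. An extension $L/C$ is \emph{unramified} if $\Gamma_L=\Gamma_C$. A tuple $(\ell_i)$ of nonzero elements is \emph{separated} over $C$ if $v(\sum c_i\ell_i)=\min v(c_i\ell_i)$ for all $c_i\in C$. The extension is separated if every finite-dimensional $C$-subspace of $L$ has a separated basis.

Let $\Ut$ be a monster model of ACVF containing $K$. We write $\tp_0,\dcl_0,\acl_0$ when working in $\Ut^{\mathrm{eq}}$. By quantifier elimination in ACVF, $\Aut(\U)$ acts on $\dcl_0(K)$, and each element of $\dcl_0(K)$ corresponds to an imaginary of $\U$. For $A=\acl(A)$, let $A_0$ be the set of elements of $\dcl_0(K)$ fixed by $\Aut(\U/A)$. It is small, and it equals $\dcl_0(C)$ when $A$ is a model $C$.

We often use that $\tp(B/D)\vdash\tp(B/Da)$ is equivalent to $\tp(a/D)\vdash\tp(a/DB)$ \cite[Lemma 1.13]{EHS}.

A definable set is \emph{$k$-internal} if it is a definable image of a definable subset of some $k^n$, and similarly for $\Gamma$. The sorts $k$ and $\Gamma$ are \emph{orthogonal} if every definable subset of $k^m\times\Gamma^n$ is a finite union of products.

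\begin{lemma}\label{orth}
Suppose $k$ and $\Gamma$ are orthogonal. Let $y$ lie in a $D$-definable $k$-internal set and $z$ in a $D$-definable $\Gamma$-internal set. If $y\in\acl(Dz)$ then $y\in\acl(D)$, and if $z\in\acl(Dy)$ then $z\in\acl(D)$.
\end{lemma}

\begin{proof}
Suppose $y\in\acl(Dz)$. This is witnessed by a $D$-definable relation between the two sets which has finite fibres over the second. The relation is a finite union of products, so its projection to the first set is finite. The other statement is symmetric.
\end{proof}

\subsection{Quantifier elimination}

Put $\cJ=\{\m\}$ if $T$ is roughly Kaplansky, and $\cJ=\{n\m:n\ge1\}$ if $T$ is finitely ramified.

\begin{fact}\label{qe}
Let $T$ be admissible.
\begin{enumerate}[(i)]
\item The sorts $k$ and $\Gamma$ are stably embedded and orthogonal.
\item Let $\sigma:E\to E'$ be an isomorphism between small subfields of $K$, with $\sigma(x)/x\in1+J$ for all $x\in E^\times$ and $J\in\cJ$. Then $\sigma\cup\mathrm{id}_{\RV}$ is elementary.
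\item If $T$ is roughly Kaplansky, then $\RV$ is stably embedded.
\end{enumerate}
\end{fact}

The roughly Kaplansky fields are the models of the theory $T_1$ of Halevi and Hasson \cite{HH}. They eliminate field quantifiers once an angular component map is added, by \cite{Pas} and \cite[Section 4]{HH}. Such a map exists on $\U$ and factors through $\RV$, which gives (i) and (ii). Part (iii) follows from (ii) by compactness; see also \cite[Appendix A]{HH}. For finitely ramified fields, (i) is \cite[Theorem 6.2]{ADJ}, and (ii) follows from the relative quantifier elimination of \cite{Bas,Fle}.

\begin{lemma}\label{rings}
If $T$ is admissible and $J\in\cJ$, then $\cO/J$ is in definable bijection with a power of $k$, over any model.
\end{lemma}

\begin{proof}
We may assume that $T$ is finitely ramified, so $J=\m^j$ for some $j$. The map $\tau:k\to\cO/\m^j$ given by $\tau(\res x)=x^{p^j}+\m^j$ is well defined. In the given model, choose a uniformizer $\pi$ and lifts $b_1,\dots,b_m$ of a basis of $k$ over $k^{p^j}$. By successive approximation, each element of $\cO/\m^j$ is uniquely of the form $\sum_{i<j}\sum_{l\le m}\pi^ib_l\tau(\alpha_{il})$ with $\alpha_{il}\in k$.
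\end{proof}

\subsection{Independence and domination}

Let $A=\acl(A)$. A \emph{$k$-space over $A$} is an $A$-definable finite-dimensional $k$-vector space. The codes of its subspaces form an $A$-definable $k$-internal set.

\begin{defi}
Write $a\ind_AB$ if the following holds. Whenever $W\subseteq W'$ are subspaces of a $k$-space over $A$, with $W$ definable over $\acl(Aa)$ and $W'$ over $\acl(AB)$, some $A$-definable subspace lies between them.
\end{defi}

Over a model $C$, every $k$-space is some $k^n$, and a subspace has its reduced echelon basis over any set that defines it. So $a\ind_CB$ says that $k(\acl(Ca))$ and $k(\acl(CB))$ are linearly disjoint over $k_C$. Since $k/k_C$ is regular, this is the same as algebraic independence of $k(Ca)$ and $k(CB)$ over $k_C$ \cite[VIII, 4.12]{Lang}.

Two transitivity properties are immediate from the definition. Suppose $a\ind_AB$. If $c\ind_{\acl(Aa)}B$, then $c\ind_AB$. If $a\ind_{\acl(AB)}N$, then $a\ind_AN$.

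Independent extensions are supplied by local stability theory.

\begin{fact}[{\cite[Chapter 1, Lemmas 2.7 and 2.8]{Pil}}]\label{stable}
Let $p(x)$ be a complete type over $A=\acl(A)$. For each stable formula $\varphi(x,y)$ over $A$, there is a unique $A$-definable global $\varphi$-type consistent with $p$. Let $d_p\varphi(y)$ be its definition. Then
\[\pi_p=p\cup\{\varphi(x,b)\leftrightarrow d_p\varphi(b):\varphi\text{ stable over }A,\ b\in\U\}\]
is consistent.
\end{fact}

Let $\bar a$ enumerate $\acl(Aa)$ and put $p=\tp(\bar a/A)$. Write $a\inds_AB$ if $\tp(\bar a/AB)$ is consistent with $\pi_p$. Since $\pi_p$ is $A$-invariant, $\tp(\bar a/\acl(AB))$ is then consistent with $\pi_p$ as well. By Fact~\ref{stable}, we can always arrange $a\inds_AB$ by moving either $a$ or $B$ over $A$.

\begin{lemma}\label{sind}
If $a\inds_AB$, then $a\ind_AB$ and $\acl(Aa)\cap\acl(AB)=A$.
\end{lemma}

\begin{proof}
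Take $W\subseteq W'$ as in the definition, and let $x_W$ be the variable corresponding to the code of $W$. Inclusion of subspaces is a stable relation, since chains of subspaces have bounded length. So the family of subspaces $Z$ with $\pi_p\vdash x_W\subseteq Z$ is $A$-definable. It contains $W'$ and is closed under finite intersections. Its least member is $A$-definable and lies between $W$ and $W'$.

Similarly, if $e\in\acl(Aa)\cap\acl(AB)$, then $\{z:\pi_p\vdash x_e=z\}=\{e\}$ is $A$-definable.
\end{proof}

Let $\Int_A(a)$ be the set of elements of $\dcl(Aa)$ that lie in some $A$-definable $k$-internal set. It contains $A$.

\begin{defi}
Let $A=\acl(A)$, and let $C$ be a subfield.
\begin{enumerate}[(i)]
\item $\tp(a/A)$ is \emph{residually dominated} if $a\ind_AB$ implies $\tp(B/\Int_A(a))\vdash\tp(B/Aa)$.
\item $\tp(a/A)$ is \emph{orthogonal to $\Gamma$} if $a\inds_AB$ implies $\Gamma(ABa)=\Gamma(AB)$.
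\item \cite{EHS} $\tp(a/C)$ is \emph{residue field dominated} if $\tp(b/Ck(Ca))\vdash\tp(b/Ca)$ whenever $k(Ca)$ and $k(Cb)$ are algebraically independent over $k(C)$.
\end{enumerate}
Here $B$ and $b$ range over all imaginaries.
\end{defi}

A global $A$-invariant type $q$ is orthogonal to $\Gamma$ if $\Gamma(Bb)=\Gamma(B)$ whenever $B\supseteq A$ and $b\models q|B$.

In ACVF, $\St_D$ denotes the union of the $D$-definable stable, stably embedded sets. The type $\tp_0(a/D)$ is \emph{stably dominated} if $\tp_0(B/D\,\St_D(a))\vdash\tp_0(B/Da)$ whenever $\St_D(a)$ and $\St_D(B)$ are independent in $\St_D$.

\begin{fact}[{\cite[3.13, 3.31, 3.32, 6.11, 10.8]{HHM}}]\label{acvf}
In ACVF, $\tp_0(a/D)$ is stably dominated if and only if $\tp_0(a/\acl_0D)$ has an $\acl_0(D)$-invariant global extension orthogonal to $\Gamma$. If $\tp_0(a/D)$ and $\tp_0(c/Da)$ are stably dominated, then so is $\tp_0(c/D)$.
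\end{fact}

\section{The maximum principle}

In this section $T$ is arbitrary. Let $a$ be a tuple of field elements, let $A=\acl(A)$, and let $X$ be the set of realizations of $\tp(a/A)$. The letter $\mu$ ranges over finite tuples of monomials in the variables $x$ of this type. Let $\Lambda_\mu\subseteq K^{|\mu|}$ be the $\cO$-module generated by $\mu(X)$.

\begin{defi}
The type $\tp(a/A)$ satisfies the \emph{maximum principle} if, for every $P\in K[x]$, the set $v(P(X))\subseteq\Gamma\cup\{\infty\}$ has a least element.
\end{defi}

\begin{lemma}\label{fg}
The maximum principle holds if and only if every $\Lambda_\mu$ is finitely generated.
\end{lemma}

\begin{proof}
Every polynomial is $\lambda\circ\mu$ for some $\mu$ and some linear form $\lambda$. So the principle says that $\lambda(\Lambda_\mu)$ is always a cyclic $\cO$-module. This is clear if $\Lambda_\mu$ is finitely generated.

Conversely, let $\Lambda\subseteq K^n$ be a nonzero module whose images under linear forms are all cyclic. Choose $\lambda$ and $e\in\Lambda$ with $\lambda(\Lambda)=\cO\lambda(e)\neq0$. Then $\Lambda=\cO e\oplus\Lambda'$, where $\Lambda'=\Lambda\cap\ker\lambda$. The module $\Lambda'$ is the image of $\Lambda$ under a $K$-linear projection, so it has the same property. Conclude by induction on the dimension of the span.
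\end{proof}

Suppose the principle holds. Then $\Lambda_\mu$ is free of finite rank, so it is definable, and being invariant it is $A$-definable. Hence $V_\mu=\Lambda_\mu/\m\Lambda_\mu$ is a $k$-space over $A$. Write $\rho_\mu(a)$ for the class of $\mu(a)$ in $V_\mu$. An $A$-definable subspace containing $\rho_\mu(a)$ contains $\rho_\mu(X)$, which spans $V_\mu$. Therefore
\begin{equation}\label{generic}
\text{if $a\ind_AB$, then $\rho_\mu(a)$ lies in no proper $\acl(AB)$-definable subspace of $V_\mu$.}
\end{equation}

The next proposition is what allows us to find these lattices over an arbitrary base. Let $p$ be a complete type over $A$, and let $\cP$ be a nonempty $\Aut(\U/A)$-invariant set of global extensions of $p$. A \emph{$\cP$-sequence over $B$} is a sequence $(a_1,\dots,a_r)$ in which each $a_i$ realizes $q_i|ABa_{<i}$ for some $q_i\in\cP$. We omit $B$ when it is empty.

\begin{prop}\label{determinant}
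Let $\mu$ be an $A$-definable map from $p(\U)$ to $K^n$. Let $\delta(a_1,\dots,a_r)$ be the least valuation of an $r\times r$ minor of the matrix $(\mu(a_1),\dots,\mu(a_r))$. Suppose that, for each $r\le n$, $\delta$ takes finitely many values on $\cP$-sequences of length $r$. Then $\mu(p(\U))$ generates a finitely generated $\cO$-module.
\end{prop}

\begin{proof}
Let $r$ be the greatest length of a $\cP$-sequence whose images under $\mu$ are linearly independent. If $r=0$, then $\mu$ vanishes on $p$ and we are done. Call a $\cP$-sequence $s=(a_1,\dots,a_r)$ \emph{optimal} if it minimizes $\delta$, and put $\Lambda(s)=\bigoplus_i\cO\mu(a_i)$. The minimum of a finite invariant set of values is fixed by $\Aut(\U/A)$. So conjugates of optimal sequences over $A$ are optimal.

Let $s$ be optimal and let $b\models q|As$ with $q\in\cP$. By the choice of $r$, we have $\mu(b)=\sum\lambda_i\mu(a_i)$ for some $\lambda_i\in K$. Deleting $a_i$ from $s$ and appending $b$ gives a $\cP$-sequence on which $\delta$ takes the value $v(\lambda_i)+\delta(s)$. Hence $v(\lambda_i)\ge0$ for all $i$, and so
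\begin{equation}\label{inside}
\mu(b)\in\Lambda(s).
\end{equation}

Now let $s'$ be a second optimal sequence. There is $s''\equiv_As$ which is a $\cP$-sequence over $ss'$. Indeed, suppose $a''_{<i}=\tau(a_{<i})$ with $\tau\in\Aut(\U/A)$, and $a_i\models q_i|Aa_{<i}$ with $q_i\in\cP$. Then take $a''_i\models\tau(q_i)|Ass'a''_{<i}$.

By \eqref{inside}, $\Lambda(s'')\subseteq\Lambda(s)$. Since $\delta(s'')=\delta(s)$, the determinant of this inclusion is a unit, so $\Lambda(s'')=\Lambda(s)$. In the same way $\Lambda(s'')=\Lambda(s')$.

Thus $\Lambda(s)$ does not depend on $s$, so it is $A$-definable. By \eqref{inside} it contains $\mu(b)$ for one realization $b$ of $p$, and hence for all of them.
\end{proof}

\begin{cor}\label{orthmax}
Suppose that $\tp(a/A)$ is orthogonal to $\Gamma$, or that it has a global $A$-invariant extension $q$ orthogonal to $\Gamma$. Then it satisfies the maximum principle.
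\end{cor}

\begin{proof}
In the second case take $\cP=\{q\}$. The $\cP$-sequences of length $r$ all have the same type over $A$, and $\delta$ takes its value on them in $\Gamma(A)\cup\{\infty\}$. So $\delta$ is constant on them.

In the first case, let $p$ be the type over $A$ of an enumeration of $\acl(Aa)$, and let $\cP$ be the set of global completions of $\pi_p$. Applying orthogonality $r$ times shows that $\delta$ maps the $\cP$-sequences of length $r$ into the small set $\Gamma(A)\cup\{\infty\}$. By compactness, it suffices to show that these sequences form a type-definable set.

A formula $\psi(x,b)$ follows from $\pi_p$ if and only if it follows from a finite part of $p$ and finitely many instances of formulas $\varphi(x,z)\leftrightarrow d_p\varphi(z)$. This condition on $b$ is a disjunction of formulas over $A$. So the condition that $\tp(c/Ab)$ is consistent with $\pi_p$ is type-definable in $(c,b)$, as required.

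In both cases Proposition~\ref{determinant} and Lemma~\ref{fg} finish the proof.
\end{proof}

\section{Domination results}

All the domination statements for field elements come from the following proposition.

\begin{prop}\label{core}
Let $T$ be admissible, $A$ any set and $a$ a tuple of field elements. For each $\mu$, let $\Lambda_\mu\subseteq K^{|\mu|}$ be an $A$-definable finitely generated $\cO$-module containing $\mu(a)$. Let $\rho(a)$ be the tuple of all cosets $\mu(a)+J\Lambda_\mu$ with $J\in\cJ$.

Let $D=\acl(D)\supseteq A$. Suppose that, for each $\mu$, the class of $\mu(a)$ lies in no proper $D$-definable subspace of $\Lambda_\mu/\m\Lambda_\mu$. Then there is a model $N\supseteq D$ such that $\rho(a')=\rho(a)$ implies $a'\equiv_{N\cup\RV}a$. In particular,
\[\tp(D/A\rho(a))\vdash\tp(D/Aa).\]
\end{prop}

\begin{proof}
Choose a model $N\supseteq D$ with $a\inds_DN$. By Lemma~\ref{sind}, the class of $\mu(a)$ lies in no proper $N$-definable subspace of $\Lambda_\mu/\m\Lambda_\mu$.

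Suppose $\rho(a')=\rho(a)$. Let $P\in N[x]$, and write $P=\lambda\circ\mu$ with $\lambda$ a linear form over $N$. If $\lambda$ vanishes on $\Lambda_\mu$, then $P(a)=P(a')=0$.

Otherwise $\lambda(\Lambda_\mu)=t\cO$ for some nonzero $t\in N$. Then $\lambda/t$ induces a nonzero $N$-definable linear form on $\Lambda_\mu/\m\Lambda_\mu$, and its kernel does not contain the class of $\mu(a)$. So $v(P(a))=v(t)$. For each $J\in\cJ$ we have $P(a')-P(a)\in tJ$, and therefore $P(a')/P(a)\in1+J$.

Thus $a\mapsto a'$ defines an isomorphism $N(a)\to N(a')$ over $N$ to which Fact~\ref{qe}(ii) applies. This proves the first assertion. It gives $\tp(a/A\rho(a))\vdash\tp(a/D\rho(a))$, which is equivalent to the second.
\end{proof}

\begin{rem}
Only Fact~\ref{qe}(ii) was used. That statement holds in every henselian field of characteristic $0$ if we take $\cJ=\{n\m:n\ge1\}$, and hence so does Proposition~\ref{core}. In general, however, the sets $\Lambda_\mu/J\Lambda_\mu$ need not be $k$-internal.
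\end{rem}

Next we compare $\U$ with $\Ut$. No hypothesis on $T$ is needed for this.

\begin{prop}\label{compare}
Let $A=\acl(A)$ and let $a$ be a tuple of field elements. Then $\tp(a/A)$ satisfies the maximum principle if and only if $\tp_0(a/A_0)$ is stably dominated.
\end{prop}

\begin{proof}
Let $X$ be the set of realizations of $\tp(a/A)$ in $\U$, and $Y$ that of $\tp_0(a/A_0)$ in $\Ut$. Then $X\subseteq Y$. Write $\widetilde\cO,\widetilde\m,\widetilde k$ for the valuation ring, maximal ideal and residue field of $\Ut$.

Assume the maximum principle. The module $\widetilde\cO\Lambda_\mu$ is coded in $A_0$, and its reduction $\widetilde V_\mu=V_\mu\otimes_k\widetilde k$ is part of $\St_{A_0}$. We claim that $\rho_\mu(a)$ lies in no proper $\acl_0(A_0)$-definable subspace of $\widetilde V_\mu$. If it did, the finitely many conjugates of that subspace over $A_0$ would cover $\rho_\mu(X)$. They meet $V_\mu$ in proper subspaces $W_1,\dots,W_m$. Choosing $a'\in X$ with $a'\ind_AW_1\dots W_m$ then contradicts \eqref{generic}.

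Now let $\St_{A_0}(a)$ and $\St_{A_0}(B)$ be independent. The code of an $\acl_0(A_0B)$-definable subspace of $\widetilde V_\mu$ is algebraic over $\St_{A_0}(B)$. The type of $\rho_\mu(a)$ over this code does not fork over $A_0$. By the claim and the argument of Lemma~\ref{sind}, $\rho_\mu(a)$ lies in no proper such subspace. Proposition~\ref{core}, applied in ACVF, gives $\tp_0(B/A_0\rho(a))\vdash\tp_0(B/A_0a)$. So $\tp_0(a/A_0)$ is stably dominated.

Conversely, assume that $\tp_0(a/A_0)$ is stably dominated, and fix $\mu$. By Fact~\ref{acvf} and Corollary~\ref{orthmax} in ACVF, the module attached to $\mu$ and $\tp_0(a/\acl_0A_0)$ is finitely generated. The $\widetilde\cO$-module $\widetilde\Lambda$ generated by $\mu(Y)$ is the sum of its finitely many conjugates over $A_0$. So $\widetilde\Lambda$ is finitely generated and $A_0$-definable.

Let $S\subseteq\widetilde\Lambda/\widetilde\m\widetilde\Lambda$ be the subspace spanned by the image of $\mu(X)$. It is spanned by the images of $\mu(b_1),\dots,\mu(b_m)$ for some $b_i\in X$. So its code lies in $\dcl_0(K)$, and this code is fixed by $\Aut(\U/A)$. Hence $S$ is $A_0$-definable. As $S$ contains the image of $\mu(a)$, it contains that of $\mu(Y)$, so it is the whole space. By Nakayama's lemma, the $\mu(b_i)$ generate $\widetilde\Lambda$. Therefore, if $P\in K[x]$ has its monomials in $\mu$, the function $v\circ P$ attains its minimum on $X$ at some $b_i$.
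\end{proof}

\begin{theorem}\label{main}
Let $T$ be admissible, let $A=\acl(A)$ be a set of imaginaries, and let $a$ be a tuple of field elements. The following are equivalent.
\begin{enumerate}[(i)]
\item $\tp(a/A)$ is residually dominated.
\item $\tp(a/A)$ is orthogonal to $\Gamma$.
\item $\tp_0(a/A_0)$ is stably dominated.
\item $\tp(a/A)$ satisfies the maximum principle.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{compare} gives (iii)$\Leftrightarrow$(iv), and Corollary~\ref{orthmax} gives (ii)$\Rightarrow$(iv).

Assume (iv), and let $a\ind_AB$. By \eqref{generic}, Proposition~\ref{core} applies with $D=\acl(AB)$. By Lemma~\ref{rings}, $\rho(a)\subseteq\Int_A(a)$. This proves (i).

Assume (i), and let $a\inds_AB$ and $\gamma\in\Gamma(ABa)$. Then $a\ind_AB$. By Lemma~\ref{orth}, every $\acl(AB\gamma)$-definable subspace of a $k$-space over $A$ is $\acl(AB)$-definable. So $a\ind_AB\gamma$, and hence $\tp(B\gamma/\Int_A(a))\vdash\tp(B\gamma/Aa)$. It follows that $\gamma\in\dcl(B\,\Int_A(a))$. By Lemma~\ref{orth} again, $\gamma\in\Gamma(AB)$. This proves (ii).
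\end{proof}

\begin{cor}\label{models}
Let $T$ be admissible, $C$ a model and $a$ a tuple of field elements. Then $\tp(a/C)$ is residue field dominated if and only if $\tp_0(a/C)$ is stably dominated.
\end{cor}

\begin{proof}
Over $C$, the relation $a\ind_Cb$ is algebraic independence of $k(Ca)$ and $k(Cb)$. So residue field domination implies residual domination, and hence stable domination.

Conversely, suppose $\tp_0(a/C)$ is stably dominated. Each $\Lambda_\mu$ has a basis in $C$, so $\rho(a)\subseteq\dcl(Ck(Ca))$ by Lemma~\ref{rings}. Now apply \eqref{generic} and Proposition~\ref{core}.
\end{proof}

Over a subfield we obtain the following form of \cite[Theorems 4.5 and 4.6]{EHS}. For residue characteristic $0$, compare \cite{MW}.

\begin{theorem}\label{subfields}
Let $T$ be roughly Kaplansky, $C$ a subfield, $a$ a tuple of field elements and $L=C(a)$. Assume one of the following.
\begin{enumerate}[(a)]
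\item $L/C$ is unramified and separated, and $k_L/k_C$ is regular.
\item $C$ is relatively algebraically closed in $K$, $\Gamma/\Gamma_C$ is torsion-free, and $\tp_0(a/C)$ is stably dominated.
\end{enumerate}
Then $\tp(B/Ck_L)\vdash\tp(B/L)$ for every set $B$ of imaginaries such that $k_L$ and $k(CB)$ are algebraically independent over $k_C$. In particular, if $k(C)=k_C$, then $\tp(a/C)$ is residue field dominated.
\end{theorem}

\begin{proof}
Assume (a). For each $\mu$, the $C$-span of the entries of $\mu(a)$ has a separated basis $\ell_1,\dots,\ell_r$ of valuation $0$. Write $\mu(a)=\sum\ell_ie_i$ with $e_i\in C^{|\mu|}$. The $e_i$ are linearly independent; put $\Lambda_\mu=\bigoplus\cO e_i$.

The class of $\mu(a)$ modulo $\m\Lambda_\mu$ has coordinates $\res(\ell_i)$, and these are linearly independent over $k_C$. Put $D=\acl(CB)$. By regularity, $k_L$ and $k(D)$ are linearly disjoint over $k_C$. So this class lies in no proper $D$-definable subspace, and Proposition~\ref{core} applies.

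We now show that (b) implies (a). The field $C$ is itself roughly Kaplansky \cite[Section 2.2]{HH}, so it is henselian and defectless, and $k_C$ is perfect. By Hensel's lemma $k_C$ is relatively algebraically closed in $k$, so $k_L/k_C$ is regular. By Fact~\ref{acvf}, $\Gamma_L\subseteq\mathbb Q\Gamma_C\cap\Gamma=\Gamma_C$. If $C$ is trivially valued, then so is $L$ and we are done.

Otherwise $C^{\alg}$ is a model of ACVF. By Corollary~\ref{orthmax}, the module attached to $\mu$ and $\tp_0(a/C^{\alg})$ has a basis over $C^{\alg}$. The coordinates $\ell_i$ of $\mu(a)$ in this basis have residues linearly independent over the residue field of $C^{\alg}$, so they are separated over $C^{\alg}$. The entries of $\mu(a)$ lie in $\sum C'\ell_i$ for some finite extension $C'/C$.

As $C$ is henselian and defectless, $C'$ has a separated basis over $C$. Its products with the $\ell_i$ form a separated basis of $\sum C'\ell_i$ over $C$. A subspace of a finite-dimensional space with a separated basis again has one \cite[Lemma 5]{Del}. Every finite-dimensional $C$-subspace of $L$ is a multiple of a subspace of the span of some $\mu(a)$. Hence $L/C$ is separated.
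\end{proof}

\section{Imaginary sorts and domination}

In this section $T$ is roughly Kaplansky. Note that $k$ is then infinite.

\begin{lemma}\label{internal}
If $Y$ is $A$-definable and $k$-internal, then $\tp(a/\Int_A(a))\vdash\tp(a/A\cup Y)$.
\end{lemma}

\begin{proof}
Fix a formula $\varphi(x,y)$ over $A$, with $y$ ranging over $Y^n$. The codes of the sets $\varphi(c,Y^n)$, as $c$ varies, form an $A$-definable set. It is $k$-internal, by stable embeddedness of $k$ and compactness. So the code of $\varphi(a,Y^n)$ lies in $\Int_A(a)$.
\end{proof}

The \emph{geometric sorts} consist of $K$, the lattices $\Lambda\subseteq K^n$, and the elements of their reductions $\Lambda/\m\Lambda$. They include $k$, $\Gamma$ and $\RV$, and we regard their elements as lying in $\dcl_0(K)$.

\begin{theorem}\label{geometric}
Let $A=\acl(A)$ and let $a$ be a finite tuple from the geometric sorts. If $\tp_0(a/A_0)$ is stably dominated, then $\tp(a/A)$ is residually dominated.
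\end{theorem}

\begin{proof}
Take a model containing $Aa$, and in it a basis of each lattice occurring in $a$. Multiply these bases by matrices over $\cO$ whose entries have algebraically independent residues over the model. Let $c$ consist of the resulting bases and the field coordinates of $a$. Then $a\in\dcl(c\alpha)$ for some tuple $\alpha$ in $k$.

In ACVF, the generic type of bases of these lattices is invariant over $a$ and orthogonal to $\Gamma$. So $\tp_0(c/A_0a)$ is stably dominated, and by Fact~\ref{acvf} so is $\tp_0(c/A_0)$. By Theorem~\ref{main}, $\tp(c/A)$ satisfies the maximum principle.

Let $a\ind_AB$. Moving $c\alpha$ over $\acl(Aa)$, we may assume that $c\inds_{\acl(Aa)}B$. Then $c\ind_AB$ by transitivity. Let $N\supseteq AB$ be the model given by \eqref{generic} and Proposition~\ref{core} for $c$.

Suppose $a'\equiv_{\Int_A(a)}a$. By Lemma~\ref{internal}, some automorphism $\sigma$ fixes $A\rho(c)\alpha$ and sends $a$ to $a'$. Then $\rho(\sigma c)=\rho(c)$, so $\sigma c\equiv_{N\cup\RV}c$, and hence $a'\equiv_{N\cup\RV}a$. Since $\Int_A(a)\subseteq\dcl(N\cup k)$, we conclude that $\tp(a/\Int_A(a))\vdash\tp(a/B\,\Int_A(a))$.
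\end{proof}

Recall that a valued field is \emph{maximal} if it has no proper immediate extension. Over a maximal model we can handle all imaginaries, without knowing what they are.

\begin{theorem}\label{imaginary}
Let $M$ be a maximal model and $a$ a tuple of imaginaries. Then $\tp(a/M)$ is residually dominated if and only if every $Ma$-definable subset of $\Gamma^n$, for every $n$, is $M$-definable.
\end{theorem}

\begin{proof}
Assume domination, and let $e$ code an $Ma$-definable subset of $\Gamma^n$. As $\Gamma$ is stably embedded, $e$ lies in an $M$-definable $\Gamma$-internal set. By Lemma~\ref{orth}, $a\ind_Me$. Domination gives $e\in\dcl(\Int_M(a))$, so $e\in M$ by the same lemma.

Conversely, assume the condition on subsets of $\Gamma^n$. We first show that
\begin{equation}\label{rv}
\tp(a/\Int_M(a))\vdash\tp(a/M\cup\RV).
\end{equation}
Let $e$ code an $Ma$-definable subset of a power of $\RV$. By stable embeddedness, $e=h(r)$ for some $M$-definable function $h$ and some $r\in\RV^m$. The nonempty set $\{v(r'):h(r')=e\}\subseteq\Gamma^m$ is $Ma$-definable. So it is $M$-definable and contains a point $\gamma$ of $M$. Thus $e$ lies in the image under $h$ of the fibre of $\RV^m$ over $\gamma$. This image is $M$-definable and $k$-internal, so $e\in\Int_M(a)$, which proves \eqref{rv}.

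Let $a\ind_MB$. Choose a model $N\supseteq MB$ with $a\inds_{\acl(MB)}N$, so that $a\ind_MN$. Then choose a tuple $c$ of field elements with $a\in\dcl(Mc)$ and $c\inds_{\acl(Ma)}N$, and put $L=M(c)$. By transitivity, $k_L$ and $k_N$ are linearly disjoint over $k_M$. By Lemma~\ref{sind}, $\Gamma_L\cap\Gamma_N\subseteq\Gamma(Ma)=\Gamma_M$.

Since $M$ is maximal, every finite-dimensional $M$-subspace of $L$ has a separated basis whose values are pairwise equal or distinct modulo $\Gamma_M$ \cite[Proposition 12.1]{HHM}. By the two properties just established, such a basis stays separated over $N$ \cite[Lemma 2.6]{EHS}. In particular, $L$ and $N$ are linearly disjoint over $M$.

Suppose $a'\equiv_{\Int_M(a)}a$. By \eqref{rv}, some automorphism $\sigma$ fixes $M\cup\rv(L^\times)$ pointwise and sends $a$ to $a'$. Write a nonzero element of $N[c]$ as $\sum n_i\ell_i$, with $n_i\in N$ and $(\ell_i)$ a basis as above. Since $v(\sigma\ell_i-\ell_i)>v(\ell_i)$,
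\[v\Bigl(\sum n_i\sigma(\ell_i)-\sum n_i\ell_i\Bigr)>\min v(n_i\ell_i)=v\Bigl(\sum n_i\ell_i\Bigr).\]
So $\sigma|_L\cup\mathrm{id}_N$ extends to an isomorphism $N(c)\to N(\sigma c)$ preserving $\rv$. By Fact~\ref{qe}(ii), $\sigma c\equiv_{N\cup\RV}c$, and hence $a'\equiv_{N\cup\RV}a$. Domination follows as in Theorem~\ref{geometric}.
\end{proof}

\section{Failure of domination}\label{failure}

If $C$ is a model and $a\in\cO$ has $\res(a)\notin k_C$, then $\tp_0(a/C)$ is the generic type of the valuation ring. It is the basic example of a stably dominated type.

\begin{theorem}\label{converse}
Let $T$ be henselian with infinite residue field. Consider the following properties of a model $C$ and an element $a\in\cO$ with $\res(a)\notin k_C$.
\begin{enumerate}[(R1)]
\item If $\res(a)$ is transcendental over $k(Cb)$, then $\tp(b/C\res(a))\vdash\tp(b/Ca)$.
\item $\tp(a/C)$ is residue field dominated.
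\end{enumerate}
Then (R1) holds for all $C$ and $a$ if and only if $T$ is roughly Kaplansky. If $k$ and $\Gamma$ are orthogonal and $T$ is not finitely ramified, the same is true of (R2).
\end{theorem}

For instance, (R1) fails in $\mathbb F_p^{\alg}((t))$. It also fails in the tame field $k((t^{\mathbb Q}))$, if $k$ is infinite, perfect of characteristic $p$ and not Artin--Schreier closed.

There are two obstructions. The first is that information can be hidden behind a generic $p$th power.

\begin{lemma}\label{hide}
Suppose $k$ is infinite of characteristic $p$. Let $C$ be a model, $g$ a $C$-definable partial function on $\cO$, and $S\subseteq\m$. Suppose that $g(u^p+s)$ is defined and equal to $g(s)$ for all $u\in\cO$ and $s\in S$, and that $g(S)$ is not small. Then (R1) fails for some $a$. If $g$ takes values in $\Gamma$, and $k$ and $\Gamma$ are orthogonal, then (R2) fails for some $a$.
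\end{lemma}

\begin{proof}
Choose $s_i\in S$, for $i<|C|^+$, with the $g(s_i)$ distinct. Choose $u\in\cO$ with $\res(u)\notin\acl(C(s_i)_i)$. For some $i$, the element $b=g(s_i)$ is not in $\acl(C\res(u))$. Put $a=u^p+s_i$.

Then $\res(a)=\res(u)^p$ is transcendental over $k(Cb)$. However, $b=g(a)$ lies in $\dcl(Ca)$ and not in $\dcl(C\res(a))$. So (R1) fails.

Under the further hypotheses, Lemma~\ref{orth} gives $k(Cb)=k_C$ and $b\notin\dcl(Ck(Ca))$. So (R2) fails.
\end{proof}

The second obstruction comes from Artin--Schreier extensions. Write $\wp(z)=z^p-z$. The next lemma is a form of the argument of \cite{KSW,Hem}, with a direct proof.

\begin{lemma}\label{as}
Let $F$ be a perfect field of characteristic $p$. Let $u_1,\dots,u_n\in F$ be linearly independent over $\mathbb F_p$, and let $c_1,\dots,c_n\in F$. Then there is $y\in F$ with $yu_i\equiv c_i$ modulo $\wp(F)$ for all $i$.
\end{lemma}

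\begin{proof}
We use induction on $n$. Put $t_i=u_i/u_1$, and look for $y$ of the form $(\wp(z)+c_1)/u_1$. Then $yu_1\equiv c_1$ for every $z$. Since $z^pt_i\equiv zt_i^{1/p}$, we have
\[yu_i\equiv z\,(t_i^{1/p}-t_i)+c_1t_i.\]
The additive map $t\mapsto t^{1/p}-t$ has kernel $\mathbb F_p$, so the elements $t_i^{1/p}-t_i$ for $i\ge2$ are linearly independent over $\mathbb F_p$. A suitable $z$ exists by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
If $T$ is roughly Kaplansky, both properties follow from Theorem~\ref{subfields}(b), since $k_{C(a)}=k_C(\res a)$. Assume that $T$ is not roughly Kaplansky, so $k$ has characteristic $p>0$.

Let $\Delta$ be the largest convex subgroup of $\Gamma$ not containing $v(p)$. Let $w$ be the coarsening of $v$ with value group $\Gamma/\Delta$, and let $F$ be its residue field, which has characteristic $p$. In equal characteristic, $\Delta=\Gamma$ and $F=K$. If $T$ is not finitely ramified, then by saturation there is $\delta\in\Delta$ such that $[0,\delta)$ is infinite.

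\medskip
\emph{Case 1: $T$ is finitely ramified.} Only (R1) is at issue. Let $C$ be a model containing a uniformizer $\pi$. The residue of $u^p+\pi y$ determines $\res(u)$, which determines $u^p$ modulo $\pi^2$. So $g(u^p+\pi y)=\res(y)$, for $u,y\in\cO$, is a well-defined function. Apply Lemma~\ref{hide} with $S=\m$.

\medskip
\emph{Case 2: infinitely many $\gamma\in(0,v(p))$ are not in $p\Gamma$.} Let $S$ be the set of elements having such a value. Let $g(x)$ be the maximum of $v(x-y^p)$ over $y\in\cO$, when it exists. For $s\in S$ and $u,y\in\cO$, we have $u^p+s-y^p\equiv(u-y)^p+s$ modulo $p\cO$. The right side has value at most $v(s)$, with equality when $y=u$. So $g(u^p+s)=v(s)$, and Lemma~\ref{hide} applies.

\medskip
\emph{Case 3: $T$ is not finitely ramified and $F$ is imperfect.} Choose $s_0\in\cO$ whose $w$-residue is not in $F^p$, and a model $C$ containing it. Let $u,y,u',y'\in\cO$, and suppose that $v(y)\in\Delta$ and
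\[u^p+s_0y^p\equiv u'^p+s_0y'^p\pmod{p\cO}.\]
Then $(u-u')^p\equiv s_0(y'-y)^p$. By the choice of $s_0$, this forces $w(y'-y)>0$, and so $v(y')=v(y)$.

Hence there is a $C$-definable partial function $g$ with $g(u^p+s_0y^p)=v(y)$ whenever $0<v(y)\in\Delta$. The set of such values is infinite and type-definable, so it is not small. Lemma~\ref{hide} applies.

\medskip
\emph{Case 4: none of the above.} Then $F$ is perfect and $\Delta$ is infinite. We proceed in three steps.

\smallskip
\emph{Step 1. There is a finite extension $F'/F$ with $\wp(F')\ne F'$.} By Galois theory, it suffices to show that $F$ has a finite extension of degree divisible by $p$. Suppose it has none.

In equal characteristic put $K_0=K=F$. In mixed characteristic, let $K_0$ be the residue field of the valuation ring $\cO[1/p]$, and let $\Gamma_0$ be the convex subgroup generated by $v(p)$. Then $w$ induces on $K_0$ a valuation of rank one, with value group $\Gamma_0/\Delta$ and residue field $F$. By saturation this valuation is spherically complete, and hence defectless.

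The group $\Gamma_0/\Delta$ is $p$-divisible. Indeed, if $\Delta<\gamma\le v(p)$, then $\gamma-\Delta^{>0}$ is an infinite subset of $(0,v(p))$, so it meets $p\Gamma$ because we are not in Case 2.

So in either characteristic, every finite extension of $K_0$ has degree prime to $p$. Therefore the henselian valuation induced by $v$ on $K_0$ is defectless, its value group is $p$-divisible, and $k$ has no finite extension of degree divisible by $p$. A composition of defectless valuations is defectless \cite[Lemma 2.9]{AJ}. So $T$ is roughly Kaplansky, a contradiction.

Lifting the minimal polynomial of a primitive element of $F'$, we obtain a finite extension $L/K$ with $w$-residue field $F'$. By Hensel's lemma, a $w$-integral element of $L$ lies in $\wp(L)$ if and only if its $w$-residue lies in $\wp(F')$. Fix a model $C$ over which $L$ is defined, containing an element $t$ with $v(t)=\delta$.

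\smallskip
\emph{Step 2. A pair that the residues cannot distinguish.} Let $f(a)$ denote $\res(a)$ when we consider (R1), and $k(Ca)$ when we consider (R2). For $x\in\cO$, write $[x]$ for its class in the $\mathbb F_p$-vector space $\cO/t\cO$. We claim that some $a\in\cO$ with $\res(a)\notin k_C$ has $[a]\notin\acl(Cf(a))$.

For (R1), this holds because each residue class contains infinitely many classes modulo $t\cO$. For (R2), suppose it fails. Every element of $\cO$ is a difference of two elements with residues outside $k_C$, so $\cO/t\cO\subseteq\acl(C\cup k)$. Then $[0,\delta)\subseteq\acl(C\cup k)$, and so $[0,\delta)\subseteq C$ by Lemma~\ref{orth}. This is impossible, as $[0,\delta)$ is an infinite definable set.

The orbit of $[a]$ over $Cf(a)$ is therefore not small. So we can choose $a'\equiv_{Cf(a)}a$ with $[a'-a]\notin\dcl(C)$. Note that $a'-a\in\m$.

\smallskip
\emph{Step 3. One parameter that distinguishes many pairs.} Let $(a_i,a_i')_{i<|C|^+}$ be a Morley sequence over $C$ of a global coheir of $\tp(aa'/C)$. By finite satisfiability, the fields $k(Ca_i)$ are algebraically independent over $k_C$.

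The classes $[a_i]$ and $[a_i']$, taken all together, are linearly independent over $\mathbb F_p$. Otherwise, for some $j$ and some nonzero $(m,n)\in\mathbb F_p^2$, the element $m[a_j]+n[a_j'-a_j]$ would be definable from $C$ and the earlier pairs. By finite satisfiability it would lie in $\dcl(C)$. If $m\ne0$, this gives $\res(a_j)\in k_C$. If $m=0$, it gives $[a_j'-a_j]\in\dcl(C)$. Both are false.

The maximal ideal of $w$ is contained in $t\cO$, so the $w$-residues of the $a_i$ and $a_i'$ are also linearly independent over $\mathbb F_p$. By Lemma~\ref{as} applied to $F'$, Step 1 and saturation, there is $b\in L$ such that
\[ba_i\in\wp(L)\quad\text{and}\quad ba_i'\notin\wp(L)\qquad\text{for all }i<|C|^+.\]
We regard $b$ as a finite tuple from $K$. Since $|k(Cb)|\le|C|$, there is some $i$ for which $k(Ca_i)$ is algebraically independent from $k(Cb)$ over $k_C$. In particular, $\res(a_i)$ is transcendental over $k(Cb)$. But $a_i'\equiv_{Cf(a_i)}a_i$ and $a_i'\not\equiv_{Cb}a_i$. So $\tp(b/Cf(a_i))$ does not imply $\tp(b/Ca_i)$, and the property under consideration fails for $a_i$.
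\end{proof}

\end{document}
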